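# A short proof that prismatic free boundary $b$-noids have index $2b$ and nullity three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran, and independently Karpukhin and Schulz, proved that an embedded free boundary minimal surface in the unit ball with genus zero, $b\ge3$ boundary components and prismatic symmetry of order $4b$ has Morse index $2b$ and nullity $3$. We give a short, self-contained proof, which also identifies the negative space as a representation. A scalar Neumann problem replaces the analysis of Teichmüller directions. No theorem on the Steklov spectrum, nodal domain theorem or character computation is needed.

## 1. Introduction

Let $\Sigma$ be a smooth, compact, connected, properly embedded free boundary minimal surface in the closed unit ball of $\mathbb R^3$. Write $x$ for the position vector, $\nu$ for a unit normal and $A$ for the second fundamental form. The index form on $H^1(\Sigma)$ is
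$$S(f)=S(f,f)=\int_\Sigma\big(|\nabla f|^2-|A|^2f^2\big)-\int_{\partial\Sigma}f^2 .$$
Let $\mathcal N$ be the span of its eigenfunctions, relative to $L^2(\Sigma)$, with negative eigenvalue, and let $\mathcal K=\ker S$. The index is $\dim\mathcal N$ and the nullity is $\dim\mathcal K$. Rotations give the elements $R_a=\langle a\times x,\nu\rangle$ of $\mathcal K$, for $a\in\mathbb R^3$.

Fix $b\ge3$. Let $D_b$ be generated by the reflections in $b$ planes that contain the $x_3$-axis and are spaced at angles $\pi/b$. Let $\sigma$ be the reflection in $\{x_3=0\}$. We call these $b+1$ planes *mirrors*. The prismatic group $G=D_b\times\langle\sigma\rangle$ acts on functions by $g\cdot f=f\circ g^{-1}$. Denote by $A_1$, $A_2$ and $\mathcal R_b$ the trivial, determinant and regular representations of $D_b$. A superscript $\pm$ means that $\sigma$ acts by $\pm1$.

**Theorem.** *Suppose that $\Sigma$ has genus zero and $b\ge3$ boundary components, and is invariant under $G$. Then*
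$$\mathcal N\cong(\mathcal R_b\ominus A_2)^+\oplus A_1^-,\qquad \mathcal K=\{R_a:a\in\mathbb R^3\}.$$
*The index of $\Sigma$ is $2b$ and its nullity is $3$.*

### Previous results

Such surfaces exist for every $b\ge3$ [KKMS]. The lower bound $2b$ for the index is due to Carlotto, Schulz and Wiygul [CSW]. Without symmetry, the index in genus zero is at most $3b-3$ [T, PSW].

We know two proofs of the theorem. Tran [T] proved it under additional assumptions on how $G$ permutes the boundary components. Karpukhin and Schulz [KS] computed the index and nullity without those assumptions. Both proofs have four main parts:

1. an equivariant version of the comparison between the area and energy indices of Ejiri–Micallef [EM] and Lima [L];
2. an analysis of the representation of $G$ on the Teichmüller directions, by Koebe uniformization and the measurable Riemann mapping theorem in [T], and by the Eichler trace formula in [KS];
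3. earlier theorems on the first Steklov eigenvalue and its eigenspace;
4. a nodal argument restricting the symmetry type of the second $\sigma$-odd eigenfunction.

### What is new

Our contribution is the proof. Of the four parts above it keeps only the integral identity underlying the first, which we verify directly. It rests on two observations.

**The conformal correction is explicit.** Given $f$, solve $-\Delta\phi=|A|^2f$ with Neumann boundary condition. Then
$$V=f\nu+(d\nu)^{-1}\nabla\phi$$
is an infinitesimally conformal variation away from the umbilics, of which there are only two. In two particular symmetry classes, a single linear condition on $f$ makes $V$ exist and be smooth. Reflection symmetry then expresses $S(f)$ as an integral of squares (Section 3).

**These two classes control all the others.** By Neumann bracketing, the $G$-invariant class bounds the whole even sector. By Hopf's boundary point lemma, the class of $R_{e_1}$ supplies what is missing in the odd sector (Section 4).

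Several ingredients are borrowed. The identity in Lemma 4 is a case of [FS, Lemma 6.1]; see also [EM]. Bracketing and the lower bound follow Montiel–Ros [MR] and [CSW]. The use of reflections to control the Steklov form is in the spirit of [M], and evaluating derivatives at a point of the axis appears in [T]. All of these steps are proved below from textbook facts.

## 2. Mirrors and umbilics

Put $\theta=2\pi/b$ and let $\rho\in D_b$ be the rotation by $\theta$. Choose any vertical mirror, take coordinates in which it is $\{x_2=0\}$, and let $s$ be the reflection in it. Write $x_a=\langle x,a\rangle$.

We use the following standard facts.

- The outward conormal along $\partial\Sigma$ is $\eta=x$. We have $\Delta x_a=0$ and $\partial_\eta x_a=x_a$.
- The shape operator $B=d\nu$ is symmetric and trace-free and satisfies the Codazzi equation. Also $B^2=\frac12|A|^2I=-KI$, where $K$ is the Gauss curvature.
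- A unit tangent $\tau$ of $\partial\Sigma$ is an eigenvector of $B$. This follows by differentiating $\langle x,\nu\rangle=0$ along $\partial\Sigma$.
- The eigenfunctions of $S$ are smooth on $\Sigma$. Both they and $\Sigma$ are real-analytic in the interior.

Since $b\ge3$, the surface is not planar.

**Lemma 1.** *Every mirror is transverse to $\Sigma$ and to $\partial\Sigma$, and $\nu\circ g=g\nu$ for all $g\in G$.*

*Proof.* Let $r$ be the reflection in a mirror $a^\perp$. Since $\Sigma$ is connected, it meets this mirror. At any intersection point $y$, the plane $T_y\Sigma$ is $r$-invariant, so it equals $a^\perp$ or contains $a$. In the first case $\Sigma$ is locally an $r$-invariant graph over the mirror, hence planar, which is impossible. So $a\in T_y\Sigma$. If $y\in\partial\Sigma$, then $a\perp y=\eta$, so $a$ is tangent to $\partial\Sigma$. This proves transversality.

By connectedness, $\nu\circ r=\pm r\nu$ with a constant sign. Since $\nu(y)\perp a$, the sign is $+$. Finally, the reflections generate $G$. $\square$

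Consequently $B$ is $G$-equivariant, and
$$g\cdot R_a=\det(g)\,R_{ga}.\tag{1}$$

In a conformal coordinate $z$, put $q=\langle B\partial_z,\partial_z\rangle$. The Hopf differential $q\,dz^2$ is holomorphic, and its zeros are those of $B$.

**Lemma 2.** *The rotation $\rho$ permutes the boundary components cyclically. The surface meets the $x_3$-axis in exactly two points $\pm p$, with $x_3(p)>0$. They are interior points with horizontal tangent plane. The Hopf differential vanishes to order exactly $b-2$ at $\pm p$ and has no other zero on $\Sigma$, boundary included.*

*Proof.* Cone off each boundary circle. This gives a sphere on which $\rho$ acts preserving orientation. Let $0<j<b$.

A fixed point of $\rho^j$ in $\Sigma$ lies on the axis, and its normal is vertical by Lemma 1. It is an interior point, since $\nu\perp x$ on $\partial\Sigma$. Near it, $\rho^j$ is a nontrivial rotation. The same holds near a fixed cone vertex, because $\rho^j$ acts on the corresponding circle isometrically and without fixed points. So every fixed point has index one, and by the Lefschetz formula $\rho^j$ has exactly two.

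These must be the two fixed points of $\rho$, so every other orbit has $b$ elements. As $b\ge3$, some cone vertex is not fixed, and hence the $b$ vertices form one orbit. The two fixed points therefore lie in $\Sigma$. By transversality neither lies in $\{x_3=0\}$, so $\sigma$ exchanges them.

At either point choose a centred conformal coordinate in which $\rho$ is $z\mapsto e^{\pm i\theta}z$. Invariance of $q\,dz^2$ shows that the order of $q$ is congruent to $-2$ modulo $b$, hence at least $b-2$.

Since $\tau$ is a principal direction, the Hopf differential is real along $\partial\Sigma$. It extends by Schwarz reflection to the double of $\Sigma$, which has genus $b-1$. There it has $4(b-1)-4=4(b-2)$ zeros, counted with multiplicity. The points $\pm p$ and their two copies account for all of them. $\square$

We record two consequences.

**(a)** *If $a\ne0$, then $R_a\not\equiv0$.* Otherwise the rotations about $\mathbb Ra$ preserve $\Sigma$, each boundary component and each of the two umbilics. Then $a$ is vertical, so $\rho$ preserves each boundary component, a contradiction.

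**(b)** *Some boundary component $\Gamma$ has $\int_\Gamma x_1\ne0$.* A component that meets a mirror is preserved by the reflection in it. No component is preserved by $\rho$, so any given component $\Gamma$ lies strictly on one side of some vertical mirror. Thus the vector $\int_\Gamma x$ has nonzero horizontal part. Its images under the powers of $\rho$ cannot all be orthogonal to $e_1$.

## 3. Positivity from a Neumann problem

For a scalar or vector-valued function $u$, put
$$Q(u)=\int_\Sigma|du|^2-\int_{\partial\Sigma}|u|^2 .$$

**Lemma 3.** *If $u\in C^\infty(\Sigma)$ is odd under the reflection in a mirror $a^\perp$, then $Q(u)\ge0$. Equality holds only if $u\in\mathbb Rx_a$.*

*Proof.* The function $u$ vanishes on the mirror, so by transversality $u=x_aw$ with $w$ smooth. Integrating
$$|\nabla u|^2=x_a^2|\nabla w|^2+\operatorname{div}(w^2x_a\nabla x_a)$$
gives $Q(u)=\int_\Sigma x_a^2|\nabla w|^2$. $\square$

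**Lemma 4.** *Let $f,\phi$ be smooth functions and $Y$ a smooth tangent field such that*
$$-\Delta\phi=|A|^2f\ \text{ in }\Sigma,\qquad \partial_\eta\phi=0\ \text{ on }\partial\Sigma,\tag{2}$$
*and $BY=\nabla\phi$. Then $V=f\nu+Y$ satisfies*
$$\langle V,x\rangle=0\ \text{ on }\partial\Sigma,\qquad \langle dV,\nu\rangle=d(f-\phi),\qquad Q(V)=S(f).$$

*Proof.* Along $\partial\Sigma$, the gradient $\nabla\phi$ is a multiple of $\tau$, and $B$ is invertible with eigenvector $\tau$. So $Y$ is tangent to $\partial\Sigma$, which gives the first claim. The second follows from
$$dV=d(f-\phi)\,\nu+M,\qquad M=fB+\nabla Y.$$

Differentiating $BY=\nabla\phi$ and using the Codazzi equation gives
$$BM=\big(\nabla^2\phi+\tfrac12|A|^2f\,I\big)-\nabla_YB .$$
By (2), the right side is symmetric and trace-free. At a non-umbilic point, take an orthonormal frame with $B=\operatorname{diag}(\kappa,-\kappa)$. We obtain $M_{11}=M_{22}$ and $M_{12}=-M_{21}$. Hence, there and by continuity everywhere,
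$$2\det\nabla Y=2\det(M-fB)=|M|^2-|A|^2f^2.$$
Since $-K|Y|^2=|BY|^2=|\nabla\phi|^2$, the Ricci identity yields
$$\operatorname{div}\big((\operatorname{div}Y)Y-\nabla_YY\big)=2\det\nabla Y-K|Y|^2=|M|^2-|A|^2f^2+|\nabla\phi|^2 .$$
On $\partial\Sigma$ we have $\langle Y,x\rangle=0$, and differentiating along $Y$ gives $-\langle\nabla_YY,\eta\rangle=|Y|^2$. Therefore
$$\int_\Sigma\big(|M|^2+|\nabla\phi|^2\big)=\int_\Sigma|A|^2f^2+\int_{\partial\Sigma}|Y|^2 .$$
Also $\int_\Sigma\langle\nabla f,\nabla\phi\rangle=\int_\Sigma|A|^2f^2$ by (2). Thus
$$\int_\Sigma|dV|^2=\int_\Sigma\big(|\nabla f-\nabla\phi|^2+|M|^2\big)=\int_\Sigma\big(|\nabla f|^2-|A|^2f^2\big)+\int_{\partial\Sigma}|Y|^2 .$$
Subtracting $\int_{\partial\Sigma}|V|^2=\int_{\partial\Sigma}(f^2+|Y|^2)$ finishes the proof. $\square$

We apply these lemmas to two classes of smooth functions:
$$\begin{aligned}
\mathcal F_0&=\{f:\ f\circ g=f\text{ for all }g\in G\},\\
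\mathcal F_1&=\{f:\ f\circ s=f\circ\sigma=-f,\ \ f\circ\rho+f\circ\rho^{-1}=2\cos\theta\,f\}.
\end{aligned}$$
By (1), $R_{e_1}\in\mathcal F_1$.

**Proposition 5.** *For $k=0,1$, the form $S$ is positive definite on a subspace of $\mathcal F_k$ of codimension at most one.*

*Proof.* **Step 1: the linear condition.** Let $f\in\mathcal F_k$. If $k=0$, impose the condition $\int_\Sigma|A|^2f=0$. If $k=1$, this holds by oddness. In both cases (2) has a unique smooth solution $\phi$ of mean zero, and uniqueness gives $\phi\in\mathcal F_k$.

If $k=1$, impose the condition $d\phi_p(e_2)=0$, which is linear in $f$. Since $\phi$ is odd under $s$, it implies $d\phi_p=0$.

**Step 2: $Y=B^{-1}\nabla\phi$ is smooth.** By Lemma 2 and the symmetry $\sigma$, we need only check this at $p$. Use the coordinate $z$ from the proof of Lemma 2.

Suppose that the first nonzero Taylor term of $\phi-\phi(p)$ has degree $j$ with $1\le j\le b-2$. Since $\Delta\phi=O(|z|^{2b-4})$, this term is harmonic, so it equals $\operatorname{Re}(cz^j)$ with $c\ne0$. The relation
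$$\phi\circ\rho+\phi\circ\rho^{-1}=2\cos(k\theta)\,\phi$$
gives $\cos j\theta=\cos k\theta$, that is, $j\equiv\pm k\pmod b$. This forces $j=k=1$, which Step 1 excludes. Hence $\nabla\phi=O(|z|^{b-2})$, and $Y$ is bounded by Lemma 2.

Write the metric as $e^{2w}|dz|^2$, so that $|A|^2=8e^{-4w}|q|^2$, and write $Y=y\,\partial_z+\bar y\,\partial_{\bar z}$. For $z\neq0$ we have $y=\phi_z/q$, and (2) gives
$$y_{\bar z}=-2e^{-2w}\bar qf .$$
The right side is smooth across $0$, so this equation has a smooth local solution. The difference between $y$ and that solution is bounded and holomorphic on a punctured disc. Its singularity is removable, so $Y$ is smooth.

Lemma 4 now applies to $V=f\nu+Y=(V_1,V_2,V_3)$ and gives
$$S(f)=Q(V_1)+Q(V_2)+Q(V_3).$$
Assume $S(f)\le0$. We show that $V=0$, and hence $f=0$.

**Step 3: the case $k=0$.** Here $V\circ g=gV$ for all $g\in G$. So $V_2$ is odd under $s$ and $V_3$ is odd under $\sigma$. The quadratic form $a\mapsto Q(\langle V,a\rangle)$ is $\rho$-invariant. As $b\ge3$, this gives $Q(V_1)=Q(V_2)$.

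Lemma 3 now forces $V_2=cx_2$ and $V_3=c'x_3$ for constants $c,c'$. Equivariance under $\rho$ gives $V_1=cx_1$. On $\partial\Sigma$,
$$0=\langle V,x\rangle=c+(c'-c)x_3^2 .$$
A level set of $x_3^2$ on the unit sphere contains at most two circles, so $x_3^2$ is not constant on $\partial\Sigma$. Hence $c=c'=0$.

**Step 4: the case $k=1$.** Here $V\circ g=-gV$ for $g=s,\sigma$. So $V_1$ is odd under both $s$ and $\sigma$, while $V_2$ is odd under $\sigma$ and $V_3$ is odd under $s$. Lemma 3 forces
$$V_1\in\mathbb Rx_2\cap\mathbb Rx_3=\{0\},\qquad V_2=c'x_3,\qquad V_3=cx_2 .$$
On $\partial\Sigma$ we have $0=\langle V,x\rangle=(c+c')x_2x_3$. By transversality $c'=-c$, so $V=c\,e_1\times x$.

Orient $\partial\Sigma$ so that $\tau\times\nu=x$. By Lemma 4,
$$\partial_\tau(f-\phi)=\langle\partial_\tau V,\nu\rangle=c\,\langle e_1\times\tau,\nu\rangle=c\,x_1 .$$
Integrating around the boundary component in (b) gives $c=0$. $\square$

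## 4. From two symmetry classes to all

Let $\mathcal E=\mathcal N\oplus\mathcal K$. This space is $G$-invariant, and $S\le0$ on it. Since $G$ preserves $S$ and the $L^2$ product, the eigenfunction expansion restricts to the $G$-invariant functions. It also restricts to functions with prescribed parities under $s$ and $\sigma$.

**Lemma 6.** *The representation $\mathcal E$ embeds in the regular representation $\mathbb R^G\cong\mathcal R_b^+\oplus\mathcal R_b^-$.*

*Proof.* Let $\psi$ be a $G$-invariant eigenfunction with the lowest eigenvalue. By Proposition 5, the second invariant eigenvalue is positive. Thus
$$S(u)>0\quad\text{for every nonzero $G$-invariant }u\in H^1(\Sigma)\text{ with }\int_\Sigma u\psi=0.\tag{3}$$

The mirrors cut $\mathbb R^3$ into $4b$ closed chambers $gC$, $g\in G$. Each chamber meets every orbit exactly once. For $f\in\mathcal E$, let $f_g$ be the $G$-invariant function that agrees with $f$ on $\Sigma\cap gC$. It is obtained by even reflection across the mirrors, so it is Lipschitz. The mirrors meet $\Sigma$ and $\partial\Sigma$ in null sets, so
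$$\sum_{g\in G}S(f_g)=4b\,S(f)\le0.\tag{4}$$

Define $\Phi:\mathcal E\to\mathbb R^G$ by $\Phi f(g)=\int_\Sigma f_g\psi$. This linear map is equivariant, because $(h\cdot f)_g=f_{h^{-1}g}$. If $\Phi f=0$, then (3) and (4) force every $f_g$ to vanish, so $f=0$. $\square$

**Lemma 7.** *Every function in $\mathcal E$ that is odd under both $s$ and $\sigma$ is a multiple of $R_{e_1}$.*

*Proof.* Let $\lambda$ be the lowest eigenvalue of $S$ on functions odd under both reflections, and let $L$ be its eigenspace in this class. The class contains $R_{e_1}\ne0$, so $\lambda\le0$. It suffices to prove $L=\mathbb RR_{e_1}$, since this also gives $\lambda=0$.

Let $0\ne u\in L$. As $u$ vanishes on both mirrors, $\tilde u=\operatorname{sgn}(x_2x_3)\,|u|$ is Lipschitz. It has the same parities and Rayleigh quotient as $u$, so $\tilde u\in L$. On the side $\{x_2>0\}$ of a small disc about $p$,
$$\tilde u\ge0,\qquad \Delta\tilde u+\lambda\tilde u=-|A|^2\tilde u\le0 .$$
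By analyticity $\tilde u\not\equiv0$ there, while $\tilde u(p)=0$. The strong maximum principle and Hopf's boundary point lemma give $d\tilde u_p(e_2)>0$. Since $|u|=|\tilde u|$, we get $du_p(e_2)\neq0$. Thus the linear map $u\mapsto du_p(e_2)$ is injective on $L$.

For $u\in L$, consider
$$v=u\circ\rho+u\circ\rho^{-1}-2\cos\theta\,u .$$
It lies in $L$, because $s\rho s=\rho^{-1}$ and $\sigma$ commutes with $\rho$. Since $\rho e_2+\rho^{-1}e_2=2\cos\theta\,e_2$, we have $dv_p(e_2)=0$. Hence $v=0$, and so $L\subset\mathcal F_1$.

Now $S\le0$ on the subspace $L+\mathbb RR_{e_1}$ of $\mathcal F_1$. By Proposition 5, this subspace has dimension at most one. Hence $L=\mathbb RR_{e_1}$. $\square$

## 5. Proof of the theorem

Write $\mathcal E^\pm=\mathcal N^\pm\oplus\mathcal K^\pm$ for the $\sigma$-even and $\sigma$-odd parts.

**The even part.** By (1) and (a), the function $R=R_{e_3}$ spans a copy of $A_2^+$ in $\mathcal K^+$. In particular, it vanishes on the vertical mirrors. These mirrors bound open wedges $W_1,\dots,W_{2b}$, which $D_b$ permutes transitively. The functions $u_i=R\,\mathbf 1_{W_i}$ are therefore Lipschitz, $\sigma$-even and nonzero. Since the wedges are disjoint and $R\in\mathcal K$,
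$$S\Big(\sum_ic_iu_i\Big)=\sum_ic_i^2\,S(R,u_i)=0 .$$

Suppose that $u\in\operatorname{span}(u_1,\dots,u_{2b-1})$ is $L^2$-orthogonal to $\mathcal N^+$. Being even, it is orthogonal to all of $\mathcal N$, so $S(u)=0$ forces $u\in\mathcal K$. As $u$ vanishes on $\Sigma\cap W_{2b}$, analyticity gives $u=0$. Hence $\dim\mathcal N^+\ge2b-1$.

By Lemma 6, $\mathcal N^+\oplus\mathcal K^+$ embeds in $\mathcal R_b^+$, which has dimension $2b$. The embedding is therefore an isomorphism, and
$$\mathcal K^+=\mathbb RR_{e_3},\qquad\mathcal N^+\cong(\mathcal R_b\ominus A_2)^+ .$$

**The odd part.** By (1) and (a), $H=\operatorname{span}(R_{e_1},R_{e_2})$ is a two-dimensional invariant subspace of $\mathcal K^-$. Let $H'$ be its orthogonal complement in $\mathcal E^-$. Then $H'$ is invariant and contains $\mathcal N^-$.

For $f\in H'$, the function $f-f\circ s$ lies in $H'$. By Lemma 7 it also lies in $H$, so it vanishes. The vertical mirror defining $s$ was arbitrary, and $H$ does not depend on that choice. Thus $D_b$ acts trivially on $H'$. The $D_b$-invariant vectors in $\mathcal R_b^-$ form a line, so Lemma 6 gives $\dim H'\le1$.

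Finally, $x_3$ is $\sigma$-odd and $S(x_3)=-\int_\Sigma|A|^2x_3^2<0$, so $\mathcal N^-\ne0$. Hence
$$\mathcal N^-=H'\cong A_1^-,\qquad\mathcal K^-=H .$$

Adding the two parts gives the stated descriptions of $\mathcal N$ and $\mathcal K$, with $\dim\mathcal N=2b$ and $\dim\mathcal K=3$. $\blacksquare$
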